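\documentclass[prl,aps,amsmath,amssymb,onecolumn]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Critical interchain hopping at the tip of the Mott lobe of strongly anisotropic bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the tip of the Mott lobe of the anisotropic 2d Bose-Hubbard model approaches the 1d limit. The lowest RG equations show that the critical interchain hopping vanishes as the power $7/4$ of the gap $\Delta$ of a single chain, rather than as its square. In the large filling (rotor) limit we prove this exponent, taking only the Kosterlitz-Thouless scaling of an isolated chain as input. There is no condensate for $t_y/t_x<c\Delta^{7/4}$, and there is one for $t_y/t_x>C\Delta^{7/4}\ln^3(1/\Delta)$. For a 3d array the logarithm is absent. The proof rests on a finite-size criterion for condensation which holds without any scaling assumption.
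\end{abstract}

\maketitle

A bosonic chain at integer filling is either a Luttinger liquid or a Mott insulator. Close to the Kosterlitz-Thouless (KT) transition between the two, the Mott gap $\Delta$ is exponentially small, and a very weak hopping between parallel chains is enough to produce a condensate. The location of this threshold decides whether an array of tubes in an optical lattice may be treated as one-dimensional. It is usually estimated by keeping one chain exactly and replacing its neighbors by a mean field~\cite{SIP,Schulz}. This approximation has no small parameter in a 2d array, where each chain has only two neighbors.

Ho, Cazalilla and Giamarchi derived RG equations for coupled chains and obtained power laws from them and from chain mean-field theory~\cite{Ho}. Sch\"onmeier-Kromer and Pollet studied the 2d array by Monte Carlo simulations~\cite{SKP}. For the tip of the lobe they proposed
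\begin{equation}
t_y^c/t_x\propto\exp\left(-\frac{\pi s}{4b\sqrt{U/U_c^{1d}-1}}\right)\propto\Delta^s
\label{eq:old}
\end{equation}
with $s=2$, and this form has recently been applied to ladders~\cite{Carfora}. A similar law is known for the layered classical XY model~\cite{HT}. Simulations support it, and find a crossover length set by the anomalous dimension of one layer~\cite{Kracht}. Simulations of magnets also indicate that the mean-field criterion is right up to a constant~\cite{Yasuda}.

Much less has been proved. The Simon-Lieb inequalities~\cite{SL} show that the disordered phase extends at least to the mean-field threshold. Order can be established by infrared bounds~\cite{FSS,DLP,KLS,WPS}, but these involve bare couplings and miss the anomalous dimension. We know of no earlier proof that a 2d array orders anywhere near the mean-field threshold.

In this Letter, we first show from the flow equations that $s=7/4$. This is also the value suggested by crossover scaling and by chain mean-field theory. Our main result is that, in the large filling limit, it can be proved without any approximation to the interchain hopping. The only input is the KT scaling of a single chain.

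We consider the Bose-Hubbard model at integer filling $\bar n$, with on-site repulsion $U$, hopping $t_x$ along the chains and hopping $t_y$ between them. Each chain has $z=2$ neighbors in the 2d array and $z=4$ in the 3d array. The flow with the length $r$ of the Luttinger parameter $K$, the umklapp coupling $g_u$ and the Josephson coupling $g_J$ is~\cite{Ho,SKP}
\begin{equation}
\frac{dK}{d\ln r}=-g_u^2K^2+zg_J^2,\qquad
\frac{dg_u}{d\ln r}=(2-K)g_u,\qquad
\frac{dg_J}{d\ln r}=\Big(2-\frac1{2K}\Big)g_J .
\end{equation}
The term $g_J^2$ matters only in the last few e-folds of the flow, and we drop it. With $w=1/K-1/2$ we have $dw/d\ln r=g_u^2$ and the first integral
\[
g_u^2=4a^2+4w-2\ln(1+2w)=4(a^2+w^2)+O(w^3),
\]
where $a\simeq b\sqrt{U/U_c^{1d}-1}$. The flow starts at $w=-w_0<0$ and reaches a positive value of order one at $r=\xi\sim1/\Delta$. Hence $\ln\xi=\pi/4a+O(1)$ and
\begin{equation}
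\int_1^r w\,d\ln r'=\int_{-w_0}^{w(r)}\frac{w\,dw}{g_u^2}
=\frac18\ln\frac{w(r)^2+a^2}{w_0^2+a^2}+O(1).
\label{eq:int}
\end{equation}
At $r=\xi$ this stays bounded as $a\to0$. The same cancellation removes the logarithm from the susceptibility of the planar XY model~\cite{PV}. Since $2-1/(2K)=7/4-w/2$, we find $g_J(\xi)\sim(t_y/t_x)\xi^{7/4}$. The transition occurs at $g_J(\xi)\sim1$, which gives Eq.~(\ref{eq:old}) with
\begin{equation}
s=7/4 .
\label{eq:s}
\end{equation}
The value $s=2$ counts the space-time area $\xi^2$ but omits the factor $\xi^{-1/4}$ from phase fluctuations. The fit in Ref.~\cite{SKP} does not conflict with Eq.~(\ref{eq:s}), because it determines only $s/b$.

This argument is not a proof, since it assumes that the array orders once $g_J$ is of order one. To remove that assumption we turn to large $\bar n$, where the tip is described by quantum rotors,
\begin{equation}
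H=\frac U2\sum_{x,y}n_{x,y}^2-\sum_{x,y}\cos(\theta_{x,y}-\theta_{x+1,y})
-J\sum_{x,\langle yy'\rangle}\cos(\theta_{x,y}-\theta_{x,y'}).
\label{eq:H}
\end{equation}
Here $n=-i\partial_\theta$, the index $y$ labels the chains, the energy unit is $2\bar nt_x$, and $J=t_y/t_x$. We work on periodic boxes of even side with $N$ sites and let $N\to\infty$. The ground state $\Omega$ is unique and translation invariant. We write $\hat H$ for $H$ minus its ground state energy, and $n_0=\langle|N^{-1}\sum e^{i\theta}|^2\rangle$ for the condensate fraction.

Let $\sigma_u=\cos\theta_u$, where $u$ is a point in space and imaginary time. Within one chain we write $u=(x,\tau)$, $|u|=\max(1,|x|,|\tau|)$ and $\int du=\sum_x\int d\tau$. The correlation function of an isolated chain is $G(u)=\langle\sigma_0\sigma_u\rangle$, and $\chi=\int du\,G(u)$ is its susceptibility. Positive constants $c,C$ may change from line to line.

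The function $G$ decays with the running exponent $1/(2K)=1/4+w/2$. Equation~(\ref{eq:int}) thus gives the standard KT form: for $U$ slightly above $U_c^{1d}$, $\xi=1/\Delta$, and all sufficiently long rings,
\begin{equation}
\begin{gathered}
G(u)\le f(|u|)e^{-c|u|/\xi},\qquad G(u)\ge cf(|u|)\ \text{ if }|u|\le\xi,\\
f(r)=Cr^{-1/4}\big[1+\min\{\ln r,\ln(\xi/r)\}\big]^{1/8}\ \text{ for }r\le\xi,
\end{gathered}
\label{eq:KT}
\end{equation}
with $f(r)=f(\xi)$ for $r>\xi$. We take Eq.~(\ref{eq:KT}) as our input. It is the same 1d physics that underlies Ref.~\cite{SKP}, and we do not prove it. (Proofs of the exponent $1/4$ and of the essential singularity have recently been given for the classical planar model~\cite{OAI}.) Everything that follows is rigorous.

\emph{Given Eq.~(\ref{eq:KT}), for all sufficiently small $\Delta$ the array has}
\begin{equation}
\begin{array}{ll}
\text{finite susceptibility and }n_0\to0 & \text{if }J<c\Delta^{7/4},\\[3pt]
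\liminf n_0>0 & \text{if }J\ge C\Delta^{7/4}\ln^3(1/\Delta)\quad(z=2),\\[3pt]
\liminf n_0>0 & \text{if }J\ge C\Delta^{7/4}\quad(z=4).
\end{array}
\label{eq:main}
\end{equation}
In particular, $\ln t_y^c/\ln\Delta\to7/4$ in both geometries.

The last two lines follow from a criterion which does not use Eq.~(\ref{eq:KT}). Let $f$ be any non-increasing function such that, on all sufficiently long rings,
\begin{equation}
G(u)\le f(|u|),\qquad f(r')\le A\,(r/r')^\eta f(r)\quad(1\le r'\le r),
\label{eq:f}
\end{equation}
for some $A$ and some $0\le\eta<1$. Choose integers $\ell\ge\rho\ge2$ and put
\[
R=\rho\ell,\qquad L=\rho R,\qquad\gamma=\liminf_{N\to\infty}\min_{|x|\le2L}G(x,L).
\]
Let $\Lambda=\ln L$ for $z=2$ and $\Lambda=1$ for $z=4$. \emph{There are constants $c_*,C_*>0$, depending only on $A$, $\eta$ and a positive lower bound for $U$, such that if}
\begin{equation}
\gamma\ge C_*f(R)\,\rho^{\eta/2-1}\Lambda\sqrt{\ln\rho},
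\label{eq:crit}
\end{equation}
\emph{then $\liminf n_0\ge c\gamma^2/[f(\ell)\ln\rho]$ for every $J\ge J_*\equiv c_*/[R^2f(R)]$.}

To apply this, note that the function $f$ in Eq.~(\ref{eq:KT}) satisfies Eq.~(\ref{eq:f}) with $\eta=0.27$ and $A$ independent of $\xi$. Take $\ell=\lfloor\xi/(2\rho^2)\rfloor$. Then $\gamma\ge c\rho^{-\eta}f(R)$, so it suffices that $\rho^{1-3\eta/2}\ge C\Lambda\sqrt{\ln\rho}$. For $z=4$ a large constant $\rho$ will do. For $z=2$ we take $\rho=\lceil(\ln\xi)^{12/7}\rceil$, because $\frac{12}{7}(1-\frac32\eta)=1.02>1$. In both cases $J_*\le CR^{-7/4}\le C(\rho/\xi)^{7/4}$, as claimed.

We now prove the first line of Eq.~(\ref{eq:main}) and the criterion. Of the three lengths in the criterion, $R$ is the one at which the interchain hopping becomes important. On the shorter scale $\ell$ we construct a slowly varying operator on one chain. We then show that its overlap with the order parameter on the longer scale $L$ is too large to be carried by excited states.

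First, we need a correlation inequality. Add a field $-h\sum\cos\theta$ with $h\ge0$. At finite temperature and with a time step $\delta$, the model is approximated by a classical plane-rotor ferromagnet with coupling $1/(U\delta)$ along $\tau$~\cite{DLP}. We derive inequalities for this ferromagnet and then send $\delta$ and the temperature to zero at fixed $N$. By Ginibre's inequality~\cite{Ginibre}, the expectation of $\cos\sum_uk_u\theta_u$ with integers $k_u$ is non-negative and non-decreasing in all couplings and fields. In particular $n_0$ is non-decreasing in $J$.

Following Brydges, Fr\"ohlich and Spencer~\cite{BFS}, we integrate by parts over the spin $\bm e=(\cos\theta,\sin\theta)$,
\[
\int d^2e\,\delta(\bm e^2-1)\,e_\alpha P=\int_0^\infty d\zeta\int d^2e\,\delta(\bm e^2+2\zeta-1)\,\partial_\alpha P .
\]
Let $P$ be a polynomial in the $\sigma$'s with non-negative coefficients. We iterate this identity, but only within the chain containing $u$, and obtain
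\begin{equation}
\langle\sigma_uP\rangle=\int du'\sum_{\omega:u\to u'}\int d\nu_\omega(\zeta)\,\frac{Z_\zeta}{Z}
\Big\langle\frac{\delta P}{\delta\sigma_{u'}}+\Big(h+J\sum_{u''}\sigma_{u''}\Big)P\Big\rangle_\zeta .
\label{eq:walk}
\end{equation}
Here $\omega$ is a walk in the space-time of that chain, and $u''$ runs over the $z$ neighbors of $u'$ in other chains. The positive measure $\nu_\omega$ includes the couplings along the walk and does not depend on $J$ or $h$. The subscript $\zeta$ means that each spin is shortened to the length $\sqrt{1-2\zeta_v}$.

Shortening the spins weakens the couplings, so $\langle\cdot\rangle_\zeta\le\langle\cdot\rangle$ in Eq.~(\ref{eq:walk}). The derivative of $\ln(Z_\zeta/Z)$ with respect to $J$ or $h$ is a difference of the same kind, and is therefore non-positive. At $J=0$, the same expansion for the sine component shows that the walk weights sum to
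\[
T(u,u')=\langle\sin\theta_u\sin\theta_{u'}\rangle_{J=0,h}.
\]
This function vanishes between different chains. It follows that $0\le T\le G$ and
\begin{equation}
\langle\sigma_uP\rangle\le\int du'\,T(u,u')
\Big\langle\frac{\delta P}{\delta\sigma_{u'}}+\Big(h+J\sum_{u''}\sigma_{u''}\Big)P\Big\rangle .
\label{eq:master}
\end{equation}

Setting $h=0$ and $P=\sigma_v$ and integrating over $v$, we find that the susceptibility of the array obeys $\chi_J\le\chi+zJ\chi\chi_J$. This is the Simon-Lieb bound~\cite{SL}. Equation~(\ref{eq:KT}) gives $\chi\le C\xi^{7/4}$, so $\chi_J$ is bounded uniformly in $N$ for $J<c\xi^{-7/4}$. The f-sum rule and the Schwarz inequality give $(Nn_0)^2\le CU\chi_J$. This proves the first line of Eq.~(\ref{eq:main}).

Second, we show that the interchain hopping has little effect below the scale $R$. Let $J\le2J_*$, choose $h=R^{-2}f(R)^{-1/2}$, and write $m_J=\langle\sigma_u\rangle$. A global rotation of the isolated chain gives the Ward identity $\int du\,T=m_0/h$.

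We bound $m_0$ by Mermin's argument~\cite{Mermin}. Put $\alpha_u=(1-|x|/R)_+(1-|\tau|/R)_+$ and $X=\int du\,\alpha_u\sin\theta_u$. Let $\mathcal D$ generate the rotation $\delta\theta_u=\alpha_u$, and let $\mathcal S$ be the action of the chain. Integration by parts and the Schwarz inequality give $\langle\mathcal DX\rangle^2\le\langle X^2\rangle\langle\mathcal D^2\mathcal S\rangle$, whence
\[
\Big(m_0\int\alpha^2\Big)^2\le\langle X^2\rangle\int\big[(\nabla_x\alpha)^2+(\partial_\tau\alpha)^2/U+hm_0\alpha^2\big].
\]
Since $T\le G$, Eq.~(\ref{eq:f}) gives $\langle X^2\rangle\le CR^4f(R)$. Thus $m_0^2\le Cf(R)(1+hm_0R^2)$, and with our choice of $h$,
\begin{equation}
m_0^2\le Cf(R),\qquad\int du\,T\le CR^2f(R),\qquad\int du\,T^2\le CR^2f(R)^2 .
\label{eq:m0}
\end{equation}
For the last bound we used Eq.~(\ref{eq:f}) where $|u|\le R$, and $T\le f(R)$ elsewhere.

We fix $c_*$ so small that $zJ\int T\le1/2$. Equation~(\ref{eq:master}) with $P=1$ then yields $m_J\le2m_0$. With $P=\sigma_v$ it yields, for $\Gamma(u,v)=\langle\sigma_u\sigma_v\rangle$,
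\[
\Gamma-T\le m_0m_J+J\int du\,T^2+\tfrac12\sup(\Gamma-T).
\]
Here we wrote $\Gamma=T+(\Gamma-T)$ on the right of Eq.~(\ref{eq:master}) and applied the Schwarz inequality to the convolution of two $T$'s. Hence $\Gamma\le T+Cf(R)$. Removing the field can only lower $\Gamma$, so for $h=0$ and $J\le2J_*$,
\begin{equation}
\langle\sigma_u\sigma_v\rangle\le Cf(R)+
\begin{cases}G(u-v)&\text{in the same chain,}\\0&\text{in different chains.}\end{cases}
\label{eq:weak}
\end{equation}
From now on $h=0$ and $J=J_*$, which suffices by monotonicity.

Third, we construct the slow operator. Consider the block average $S=\ell^{-1}\sum_{x=1}^\ell\cos\theta_{x,0}$. By Eqs.~(\ref{eq:f}) and (\ref{eq:weak}), $\langle S^2\rangle\le\Sigma^2\equiv Cf(\ell)$. If the walks in Eq.~(\ref{eq:walk}) are allowed to run through the whole array, we obtain the Gaussian inequality~\cite{BFS}
\[
\langle S^{2n}\rangle\le(2n-1)\langle S^2\rangle\langle S^{2n-2}\rangle .
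\]
Odd moments vanish, so $|S|$ exceeds $\kappa$ with probability at most $2e^{-\kappa^2/2\Sigma^2}$. Let $F$ be $S$ clipped to the interval $[-M,M]$, where $M=2\Sigma\sqrt{\ln\rho}$. Integrating the tail gives
\begin{equation}
\|F\|\le M,\qquad\|(S-F)\Omega\|\le2\Sigma/\rho\le CM/\rho .
\label{eq:clip}
\end{equation}

The rotor chain obeys a Lieb-Robinson bound~\cite{NRSS}. For bounded operators, with $O$ supported on an interval and $O'$ on a site at distance $d$ from it,
\[
\|[O(t),O']\|\le C\|O\|\|O'\|e^{v_0|t|-d},
\]
where $C$ and $v_0$ do not depend on $U$. Let $I$ be the segment of chain $0$ which extends the block by $\lceil(v_0+1)\ell\rceil$ sites on each side. Let $H_I$ be the Hamiltonian of this segment in isolation. In the spirit of Hastings' filtered operators~\cite{Hastings}, we define
\begin{equation}
B=\frac1\ell\int_0^\ell dt\,F(t),\qquad F(t)=e^{itH_I}Fe^{-itH_I}.
\end{equation}
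The operator $B$ is self-adjoint and supported on $I$. It satisfies $\|B\|\le M$ and $\|[H_I,B]\|\le2M/\ell$.

Write $-V$ for the part of $H$ made of the interchain bonds that touch $I$, and let $H'=H+V$. The only terms of $H'-H_I$ which fail to commute with $F(t)$ are the two bonds at the ends of $I$. For $0\le t\le\ell$ their commutator with $F(t)$ has norm at most $CMe^{-\ell}$. Since $\ell\ge\rho$, we find
\begin{equation}
\|[H',B]\|\le CM/\ell,\qquad\|F(t)-e^{itH'}Fe^{-itH'}\|\le CM\ell e^{-\ell}\le CM/\rho .
\label{eq:LR}
\end{equation}

The norm of $V$ is too large to be useful, so we compare $H'$ with $H$ as quadratic forms. Let $E_\lambda$ be the ground state energy of $H_\lambda=H+(1-\lambda)V$, so that $H_0=H'$ and $H_1=H$. For $0\le\lambda\le2$, Ginibre's inequality and Eq.~(\ref{eq:weak}) give
\[
0\le-\frac{dE_\lambda}{d\lambda}=\langle V\rangle_\lambda\le\varepsilon\equiv CJ\ell f(R)\le\frac{C}{\rho^2\ell}.
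\]
Also $E_{-1}\ge E_1$. Indeed, in the number basis the off-diagonal elements of $H_1$ are non-positive and have the same moduli as those of $H_{-1}$. Put $\hat H'=H'-E_0\ge0$. From $H_0=2H_1-H_2$ and $H_1=2H_0-H_{-1}$ we obtain
\begin{equation}
\hat H'\le2\hat H+\varepsilon,\qquad\hat H\le2\hat H'+2\varepsilon .
\label{eq:form}
\end{equation}

Now let $Q=\hat H'+1/\ell$. Equation~(\ref{eq:LR}) gives $\|QBQ^{-1}\|\le CM$. Interpolating with $\|B\|\le M$ by the three-lines theorem, we get $\|Q^{1/2}BQ^{-1/2}\|\le CM$. Together with Eq.~(\ref{eq:form}) this shows that
\[
\langle B\Omega,\hat HB\Omega\rangle\le CM^2\langle\Omega,Q\Omega\rangle+2\varepsilon M^2\le CM^2/\ell .
\]

Let $B_r$ be the translate of $B$ by the lattice vector $r$, and put $\Xi(r)=\langle B_r\Omega,\hat HB\Omega\rangle$. The Schwarz inequality gives $|\Xi(r)|\le\Xi(0)$. Moreover,
\[
\Xi(r)+\Xi(-r)=\langle[B_r,[H,B]]\rangle
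\]
vanishes for all but $C\ell$ values of $r$. Let $\Pi_p$ be the projector onto total momentum $p=(k,q)$, with $k$ along the chains. The Fourier transform of $\Xi$ is $N\|\hat H^{1/2}\Pi_pB\Omega\|^2\ge0$. Adding the transforms at $p$ and $-p$, we arrive at
\begin{equation}
\|\hat H^{1/2}\Pi_pB\Omega\|^2\le CM^2/N .
\label{eq:fsum}
\end{equation}
This is a renormalized f-sum rule. The bare one has a constant of order $U$ in place of $M^2\sim f(\ell)\ln\rho$, and in the argument below it would give only the exponent $3/2$.

Fourth, we show that $B$ still creates the order parameter on the scale $L$. Let $D$ be the average of $L$ consecutive translations along $x$, and define
\[
\Phi=D^\dagger De^{-L\hat H},\qquad\psi=\Phi S\Omega,\qquad W=\langle\psi,S\Omega\rangle .
\]
The number $W$ is an average of correlation functions within one chain, at $\tau=L$ and $|x|\le2L$. By Ginibre's inequality, $\liminf W\ge\gamma$.

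The operators $\Phi$ and $\hat H$ commute, with $0\le\Phi\le1$ and $\hat H\Phi\le1/L$. Therefore $\|\psi\|^2\le W$ and $\langle\psi,\hat H\psi\rangle\le W/L$. Using $|e^{-i\kappa}-1|^2\le2\kappa$ for $\kappa\ge0$ and Eq.~(\ref{eq:form}), we find for $0\le t\le\ell$
\[
\|(e^{-it\hat H'}-1)\psi\|^2\le2\ell\Big(\frac2L+\varepsilon\Big)W\le\frac{CW}{\rho^2},\qquad
\|(e^{-it\hat H'}-1)\Omega\|^2\le2\ell\varepsilon\le\frac{C}{\rho^2}.
\]
In $\langle\psi,F(t)\Omega\rangle$ we first replace $H_I$ by $H'$ using Eq.~(\ref{eq:LR}). We then remove the two exponentials using these bounds, and replace $F$ by $S$ using Eq.~(\ref{eq:clip}). Averaging over $t$ gives
\begin{equation}
|\langle\psi,B\Omega\rangle-W|\le CM\sqrt W/\rho .
\label{eq:overlap}
\end{equation}

Finally, we bound the same overlap from above. The infrared bound~\cite{FSS,DLP} at zero frequency states that, for $p\ne0$,
\[
\|\hat H^{-1/2}\Pi_p\sigma_0\Omega\|^2\le\frac1{2N\mathcal E(p)},\qquad
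\mathcal E(p)=2(1-\cos k)+2J\sum_j(1-\cos q_j).
\]
We decompose $\langle\psi,B\Omega\rangle$ into momentum sectors. The sector $p=0$ contributes at most $M\sqrt{n_0}$. In the other sectors we insert $\hat H^{-1/2}\hat H^{1/2}$ as in Ref.~\cite{KLS}, but now between two different vectors. We apply the infrared bound to $\psi$ and Eq.~(\ref{eq:fsum}) to $B\Omega$, and obtain
\[
|\langle\psi,B\Omega\rangle|\le M\sqrt{n_0}+\frac{CM}{N}\sum_{p\ne0}\frac{|D(k)|^2}{\sqrt{\mathcal E(p)}},
\]
where $|D(k)|^2\le\min\{1,\pi^2/(Lk)^2\}$.

As $N\to\infty$ the sum becomes a convergent integral. The integral over $q$ is at most $CJ^{-1/2}$ for $z=4$, and at most $CJ^{-1/2}\ln(2+\sqrt J/|k|)$ for $z=2$. Note that $J_*\le C$, by Eq.~(\ref{eq:f}) and $f(1)\ge G(0)=1/2$. Integrating over $k$ and inserting $J=J_*$ therefore gives
\begin{equation}
|\langle\psi,B\Omega\rangle|\le M\sqrt{n_0}+CM\Lambda\sqrt{f(R)}/\rho+o(1).
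\label{eq:upper}
\end{equation}

By Eq.~(\ref{eq:f}), $M^2\le C\rho^\eta f(R)\ln\rho$. The hypothesis~(\ref{eq:crit}) thus implies
\[
M\Lambda\sqrt{f(R)}/\rho\le C\gamma/C_* .
\]
Because $\gamma\le f(R)$, it also implies $M/\rho\le C\sqrt\gamma/C_*$. For large $C_*$ and $N$, Eq.~(\ref{eq:overlap}) then shows that $|\langle\psi,B\Omega\rangle|\ge\gamma/2$, while the second term of Eq.~(\ref{eq:upper}) is at most $\gamma/4$. Hence $\liminf\sqrt{n_0}\ge\gamma/(4M)$. This proves the criterion, and with it Eq.~(\ref{eq:main}).

The same estimates determine the condensate at $U=U_c^{1d}$, where we use Eq.~(\ref{eq:KT}) with $\xi=\infty$. Take $\rho=\lceil(\ln\ell)^{12/7}\rceil$. The criterion bounds $n_0$ from below, and Eq.~(\ref{eq:weak}) bounds it from above by $Cf(R)$. Up to powers of $\ln(1/J)$, this gives $R\sim J^{-4/7}$ and $n_0\sim J^{1/7}$. The mean-field law $n_0\sim J^{1/(4K-1)}$ of Ref.~\cite{Ho} is thus correct at $K=2$, up to logarithms, even for a 2d array.

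For cold gases, Eq.~(\ref{eq:main}) means that a nearly critical Mott insulator tolerates a transverse hopping larger than the estimate of Ref.~\cite{SKP} by a factor of at least $c\Delta^{-1/4}$. To test this, in an experiment or a simulation, the position of the tip must be combined with an independent measurement of the 1d gap. A sliding or other intermediate phase, if one exists, is confined to the window left open by Eq.~(\ref{eq:main}).

In conclusion, the tip of the Mott lobe approaches the 1d limit with the exponent $s=7/4$. For the rotor model we have proved that this follows from the KT scaling of one chain. The mean-field threshold $1/(z\chi)$ is then correct up to a constant for a 3d array, and up to three powers of a logarithm for a 2d array. Two limitations remain. The logarithm comes from the bare stiffness along the chains in the infrared bound; the RG analysis indicates that it is absent, but we have not removed it. At unit filling, neither reflection positivity nor Ginibre's inequality is available, and there the exponent rests on the flow equations and on universality.

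\end{document}
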